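# The Hubble diagram of a statistically homogeneous universe

Claude

*Autonomous unpublished manuscript*

## Abstract

Ray tracing in plane-symmetric dust universes suggests that the Hubble diagram of an inhomogeneous spacetime is that of its spatial average whenever a homogeneity scale exists. We prove a version of this statement that uses no symmetry and no field equations, and allows fluctuations of order unity in the expansion and shear. If the connection is bounded and has homogeneity scale $\varepsilon$, then its averages define a Bianchi model, which predicts redshifts with root-mean-square error $O(\varepsilon^{1/4})$. This exponent is optimal. The same model predicts luminosity distances to extended sources, even when backreaction is large. It also predicts distances to point sources if the curvature is bounded and has the same homogeneity scale. A counterexample shows that, for point sources, a homogeneity scale for the connection is not enough.

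## 1 Introduction

Cosmological models are defined by averaging over space, but they are tested with light. Any inference from a Hubble diagram therefore assumes that rays in the real Universe behave like rays in an averaged geometry. This is not obvious, because the rays are deflected by the same structures that have been averaged away.

Anton [1] and Anton & Clifton [2] studied this problem using an anisotropic extension [3] of Buchert's averaging scheme [4]. They traced rays numerically through three families of plane-symmetric dust spacetimes. The averaged Bianchi model reproduced the Hubble diagram in the cases that had a homogeneity scale, where backreaction was zero or small. Their general conclusion rests on these examples, and comes without an error estimate.

The closest general treatment is by Räsänen [5], who related redshifts and distances to the average expansion of a statistically homogeneous and isotropic dust universe. That argument assumes that structures evolve slowly and that fluctuations cancel along rays, and it leaves a null shear term undetermined. Its relations have been tested numerically [6], can fail in the presence of surface layers [7], and remain the basis of current tests of backreaction [8]. Other authors have averaged the geodesic equation directly [9], or studied high-frequency limits of the field equations [10]. We know of no proof that spatial averages determine the Hubble diagram in a class of spacetimes without symmetry.

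We give such a proof here. With $\varepsilon$ the homogeneity scale, in units of the look-back time, we show the following.

1. The averaged connection defines a Bianchi model, whose existence need not be assumed.
2. This model predicts redshifts with root-mean-square error $O(\varepsilon^{1/4})$. No larger exponent is possible.
3. It predicts luminosity distances to sources of radius $\varepsilon^{1/4}\ll r_s\ll1$. No curvature bound is needed, so large backreaction is allowed.
4. Under an additional condition on the curvature, it predicts distances to point sources with error $O(\varepsilon^{1/4})$. That condition cannot be dropped.

Two of our tools are adapted from elsewhere. These are the Fourier estimate behind the velocity-averaging lemmas of kinetic theory [11], and the div–curl argument for Cartan's structure equations [12]. We derive the forms that we need.

Section 2 defines the homogeneity scale and constructs the averaged model. Section 3 compares averages along rays with averages over space, and Section 4 applies this to the Hubble diagram. Examples and counterexamples follow in Section 5, and we conclude in Section 6.

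### 1.1 Conventions and notation

We set $c=1$ and use signature $(-,+,+,+)$. Indices $a,b,\dots$ and $i,j,\dots$ label spacetime and spatial frame components, and Greek indices label spatial coordinates. Bars denote quantities in the averaged model. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|$ is at most $Y$ times a constant depending only on the number $M$ introduced below. We take $\varepsilon$ to be smaller than a threshold that depends only on $M$.

## 2 Statistical homogeneity and the averaged model

### 2.1 The homogeneity scale

As in Refs. [2,4,5], we foliate spacetime orthogonally to a geodesic, irrotational congruence $u$, with which sources and observers comove. The metric is smooth, and is written

$$
ds^2=-dt^2+\delta_{ij}\,\theta^i\theta^j,\qquad 0\le t\le1 .
$$

Let $e_i$ be the orthonormal triad dual to $\theta^i$. The connection is determined linearly by the scalars $A^j{}_i$ and $C^k{}_{ij}$ in

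$$
[u,e_i]=-A^j{}_i\,e_j,\qquad [e_i,e_j]=C^k{}_{ij}\,e_k. \tag{1}
$$

Here $A_{(ij)}=\frac13\Theta\delta_{ij}+\sigma_{ij}$. In a plane-symmetric spacetime these scalars reduce to the $1+1+2$ variables $\Theta$, $\Sigma$ and $\phi$ of Refs. [1–3]. We make two assumptions, with a constant $M\geq1$.

**(H1) Bounded kinematics.** Each event, at time $t_*$ say, is the centre of a chart $(t,x^\mu)$ covering $|t-t_*|<1/M$, $t\in[0,1]$, $|x|<1/M$. In this chart $u=\partial_t+v^\mu\partial_\mu$ and $e_i=e_i^\mu\partial_\mu$. The quantities $v^\mu$, $e_i^\mu$, the inverse of $e_i^\mu$, and their first derivatives are bounded by $M$.

**(H2) Homogeneity scale.** For each component $f$ of $A$ and $C$ there is a smooth function $\langle f\rangle(t)$ such that, on every slice,

$$
\left|\int\big(f-\langle f\rangle\big)\,\psi\,dV\right|\le M\varepsilon\left(\int|D\psi|^2\,dV\right)^{1/2} \tag{2}
$$

for every Lipschitz function $\psi$ supported in one of these charts. Here $D$ is the spatial gradient.

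Assumption (H1) gives $A,C=O(1)$. It also ensures that curves of bounded speed extend over the whole time interval, and that a spatial region of bounded diameter is covered by the inner halves of a bounded number of charts. It does not bound the curvature.

Assumption (H2) expresses the usual meaning of a homogeneity scale. Suppose that each slice is tiled by cells of size $\ell$, on which Poincaré's inequality holds with constant $O(\ell)$. Suppose also that the Buchert average of $f$ over each cell is within $\delta$ of $\langle f\rangle$. Subtracting the cell averages of $f$ and $\psi$ then gives Eq. (2) with $\varepsilon=O(\ell+\delta)$. Periodicity is not required, and $f-\langle f\rangle$ need not be small.

For point sources only, we will need a third assumption.

**(H3) Bounded curvature.** The frame components of the Riemann tensor are bounded by $M$ and obey Eq. (2), and $|d\langle A\rangle/dt|\le M$.

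We call a differential form $W$ a *fluctuation* if its frame components are linear combinations of the differences $f-\langle f\rangle$, with bounded coefficients that depend only on $t$. Since the frame has bounded gradients, Eq. (2) gives

$$
\left|\int W\wedge\beta\right|\lesssim\varepsilon\int dt\,\sup_x\big(|\beta|+|\partial_\mu\beta|\big) \tag{3}
$$

for any test form $\beta$ supported in a chart. The same holds on a single slice, without the time integral.

### 2.2 Constructing the Bianchi model

The averages of $A$ and $C$ describe a homogeneous spacetime only if they satisfy the Jacobi identities. Let us show that they very nearly do.

Define a matrix $S(t)$ by $\dot S=\langle A\rangle S$ and $S(1)=\mathbb 1$, and set $\vartheta=S^{-1}\theta$. Eq. (1) is equivalent to $d\theta^k=A^k{}_i\,dt\wedge\theta^i-\frac12C^k{}_{ij}\theta^i\wedge\theta^j$, so

$$
d\vartheta^l=-\tfrac12c^l{}_{jk}(t)\,\vartheta^j\wedge\vartheta^k+W^l,\qquad
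c^l{}_{jk}=(S^{-1})^l{}_m\langle C^m{}_{pq}\rangle S^p{}_jS^q{}_k,
$$

where $W^l$ is a fluctuation. A second exterior derivative gives

$$
\tfrac12\dot c^l{}_{jk}\,dt\wedge\vartheta^j\wedge\vartheta^k-J^l\,\vartheta^1\wedge\vartheta^2\wedge\vartheta^3=dW^l-c^l{}_{jk}W^j\wedge\vartheta^k. \tag{4}
$$

Here $J^l=\frac12\eta^{mnk}c^l{}_{jk}c^j{}_{mn}$, with $\eta^{mnk}$ the alternating symbol.

Let $\psi(x)\ge0$ be a smooth bump function of unit integral, with a small radius that depends only on $M$. We restrict Eq. (4) to a slice, multiply by $\psi$ and integrate by parts. Eq. (3) then gives $J^l=O(\varepsilon)$.

Next, we wedge Eq. (4) with $\varphi_\mu(t)\psi\,dx^\mu$, where $\varphi$ has compact support, and integrate over the chart. This gives

$$
\left|\int\dot c^l{}_{jk}K^{jk\mu}\varphi_\mu\,dt\right|\lesssim\varepsilon\,[\varphi],\qquad [\varphi]\equiv\int(|\varphi|+|\dot\varphi|)\,dt ,
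$$

where $K^{jk\mu}(t)=\int\psi\,\vartheta^j\wedge\vartheta^k\wedge dx^\mu$. As $\psi$ has small support, $K$ is close to the cofactor matrix of $\vartheta$ at $x=0$. It is therefore invertible, and its inverse is bounded and Lipschitz in $t$.

We may now take $\varphi$ to be $K^{-1}$ times a smoothed indicator function of any time interval in the chart. This shows that $c$ changes by $O(\varepsilon)$ across that interval. A bounded number of charts spans $[0,1]$, so $c(t)=c(1)+O(\varepsilon)$.

Finally, write $c^l{}_{jk}(1)=\eta_{jkm}N^{ml}+a_j\delta^l_k-a_k\delta^l_j$, with $N$ symmetric [13]. Then $J$ is a constant multiple of $Na$, so $Na=O(\varepsilon)$. If $|a|\le\sqrt\varepsilon$, we replace $a$ by zero. Otherwise, we project both indices of $N$ orthogonally to $a$, which changes $N$ by $O(\varepsilon/|a|)$.

In either case we obtain the structure constants of a Lie algebra, within $O(\sqrt\varepsilon)$ of $c(1)$. Let $\varsigma^l$ be the invariant one-forms of the corresponding simply connected group. Our averaged model is

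$$
d\bar s^2=-dt^2+\delta_{ij}\,\bar\theta^i\bar\theta^j,\qquad\bar\theta=S(t)\,\varsigma ,
$$

and it satisfies

$$
\bar A=\langle A\rangle,\qquad\bar C=\langle C\rangle+O(\sqrt\varepsilon). \tag{5}
$$

In the plane-symmetric case this is a Bianchi I or V metric, with scale factors given by $\langle\Theta\rangle$ and $\langle\Sigma\rangle$, as in Refs. [1,2]. The one difference is that our spatial curvature is fixed by $\langle\phi\rangle$, rather than by $\langle{}^{(3)}R\rangle$. Section 5.3 shows why this matters.

## 3 Averaging along the line of sight

Write the tangent to a ray as $k=E(u+n^ie_i)$, and let $p_i=En_i$. The geodesic equation and Eq. (1) give

$$
\dot p_i=-A^j{}_i\,p_j+C^k{}_{ji}\,n^jp_k, \tag{6}
$$

where a dot denotes $d/dt$ along the ray.

We place the observer at random, uniformly by volume, in a ball of unit radius on the slice $t=1$. The arrival direction $n_0$ is uniform on the sphere, and $E(1)=1$. We write $\mathbb E$ for the mean over this ensemble, and $\|X\|=(\mathbb E|X|^2)^{1/2}$.

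The resulting curves have two properties:

1. Their tangent is $u+n^ie_i$, with $|n|=1$ and $\dot n=O(1)$.
2. At each time, their position and direction have probability density $O(1)$ with respect to $dV\,d\Omega$.

The second holds because the flow on positions and directions has bounded divergence. The terms in that divergence are linear in $A$ and $C$, and contain none of their derivatives.

### 3.1 Line-of-sight integrals

We now show that, for any ensemble of curves from our observers with these two properties, and any bounded $f$ obeying Eq. (2),

$$
\left\|\,\sup_t\left|\int_t^1\big(f-\langle f\rangle\big)\,dt'\right|\,\right\|\lesssim\varepsilon^{1/4}. \tag{7}
$$

The integral is taken along the curve. No assumption is made about how quickly $f$ evolves.

Set $w=f-\langle f\rangle$ and $L=\sqrt\varepsilon$. Introduce a partition of unity in time by tent functions $\varphi_j$, each supported on an interval $T_j$ of length $2L$. Since $w$ is bounded,

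$$
\sup_t\left|\int_t^1w\,dt'\right|\le\sum_j\left|\int\varphi_jw\,dt\right|+O(L), \tag{8}
$$

where the sum is over the $O(1/L)$ tents supported in $[0,1]$.

Fix one tent $\varphi$, with support $T$. We sort the curves by their position at the start of $T$, first among a bounded number of charts and then among coordinate cubes $Q$ of side $L$.

In each chart, let $F=\nabla\Delta^{-1}w$, where $\Delta$ is the flat Laplacian with Dirichlet boundary conditions. Then $w=\nabla\cdot F$. Applying Eq. (2), with $\psi\,dV=(\Delta^{-1}w)\,d^3x$, gives $\int|F|^2d^3x\lesssim\varepsilon^2$.

Curves starting in $Q$ stay within a distance $O(L)$ of it during $T$. Choose a cutoff $\psi_Q(x)$ that equals one on this region and has gradient $O(1/L)$. The supports of these cutoffs can be chosen to have bounded overlap.

Let $G=\psi_QF$ for $t\in T$, and $G=0$ otherwise. Then $\nabla\cdot G=w$ along these curves. Writing $\|\cdot\|_2$ for the $L^2$ norm over all arguments, we have

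$$
\sum_Q\|G\|_2^2\lesssim L\varepsilon^2,\qquad\sum_Q\|\nabla\cdot G\|_2^2\lesssim L\left(1+\frac{\varepsilon^2}{L^2}\right)\lesssim L. \tag{9}
$$

Let $V^\mu(n)=v^\mu+n^ie_i^\mu$, with its coefficients frozen at the centre of $Q$ at the start of $T$. Our curves then have $\dot x=V(n)+O(L)$. Define $\chi(t,x,n)$ to be the retarded solution of

$$
\big(\partial_t+V\cdot\nabla+L|\nabla|\big)\chi=\nabla\cdot G, \tag{10}
$$

where $|\nabla|$ multiplies each spatial Fourier mode by $|\xi|$. This solution is smooth within $T$. Its spacetime Fourier transform is

$$
\hat\chi=\frac{i\xi\cdot\hat G}{m},\qquad m=L|\xi|+i\big(\nu+\xi\cdot V(n)\big).
$$

The imaginary part of $m$ has the form $\nu'+\xi'\cdot n$, where $|\xi'|$ is comparable to $|\xi|$. We integrate over the cosine of the angle between $n$ and $\xi'$, extending its range to the real line. Uniformly in the frequency $\nu$, this gives

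$$
\int\frac{d\Omega}{|m|^2}\lesssim\frac1{L|\xi|^2},\qquad\int\frac{d\Omega}{|m|^4}\lesssim\frac1{L^3|\xi|^4}.
$$

Since $|\nabla_nm|\lesssim|\xi|$, Plancherel's theorem now implies

$$
\|\chi\|_2^2\lesssim\frac{\|G\|_2^2}{L},\qquad
\|\nabla_n\chi\|_2^2\lesssim\frac{\|G\|_2^2}{L^3},\qquad
\|\nabla\chi\|_2^2=\big\||\nabla|\chi\big\|_2^2\lesssim\frac{\|\nabla\cdot G\|_2^2}{L}. \tag{11}
$$

Along one of our curves, Eq. (10) reads

$$
w=\frac{d\chi}{dt}+L|\nabla|\chi-(\dot x-V)\cdot\nabla\chi-\dot n\cdot\nabla_n\chi .
$$

Multiply by $\varphi$, integrate the first term by parts, and apply the Cauchy–Schwarz inequality. The result is

$$
\left|\int\varphi w\,dt\right|^2\lesssim L\int_T\left(\frac{|\chi|^2}{L^2}+L^2\big||\nabla|\chi\big|^2+L^2|\nabla\chi|^2+|\nabla_n\chi|^2\right)dt .
$$

By the second property of the ensemble, the mean of the right-hand side is bounded by a constant times the corresponding integral over phase space. Summing over cubes and charts, and using Eqs. (9) and (11), we find

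$$
\left\|\int\varphi w\,dt\right\|^2\lesssim\sum_Q\left(\frac{\|G\|_2^2}{L^2}+L^2\|\nabla\cdot G\|_2^2\right)\lesssim\frac{\varepsilon^2}{L}+L^3=2L^3 .
$$

The right-hand side of Eq. (8) therefore has norm $O(L^{-1}L^{3/2})=O(\varepsilon^{1/4})$. This proves Eq. (7).

### 3.2 Averaging the transport equations

All the optical equations that we need have the form

$$
\dot Y=P_0(Y,t)+\sum_If_I\,P_I(Y,t),
$$

where the $f_I$ are bounded scalars evaluated along a curve. Their solutions remain in a bounded region, on which the functions $P$ are Lipschitz.

Let $\bar Y$ solve the same equation, with the same data at $t=1$, but with bounded functions $\bar f_I(t)$ in place of the $f_I$. In the integral equation for $Y-\bar Y$, integrate the terms $(f_I-\bar f_I)P_I(Y,t)$ by parts. Since $\dot Y=O(1)$, Grönwall's inequality gives

$$
\sup_t|Y-\bar Y|\lesssim\max_I\,\sup_t\left|\int_t^1(f_I-\bar f_I)\,dt'\right|. \tag{12}
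$$

## 4 The Hubble diagram

We compare each ray with the ray of the averaged model that has the same arrival direction $n_0$, at the same emission time $t$.

### 4.1 Redshifts

We have $1+z=|p(t)|$, and Eq. (6) keeps $|p|$ bounded above and away from zero. Applying Eq. (12) with $Y=p$, and using Eqs. (5) and (7), gives our first result.

**Result 1.** *Under (H1) and (H2),*

$$
\Big\|\sup_t\big(|z-\bar z|+|n-\bar n|\big)\Big\|\lesssim\varepsilon^{1/4}. \tag{13}
$$

### 4.2 Distances to extended sources

Let $\mathcal D$ be the $2\times2$ Jacobi matrix, which maps angles at the observer to separations at the source. For a point source, $d_L=(1+z)^2|\det\mathcal D|^{1/2}$.

We call a time $t$ *regular* if $|\bar{\mathcal D}^{-1}|\le M$ in every direction. This excludes the immediate vicinity of the observer and any caustics of the averaged model. It places no restriction on caustics in the true spacetime.

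Without a curvature bound we cannot control $\mathcal D$. We can, however, control the separation of rays at a finite angle.

Let $\gamma(t;n_0)$ be the true ray. Define a *guide curve* $\tilde\gamma(t;n_0)$ from the same observer, in the true spacetime, with tangent $u+\bar n^i(t;n_0)e_i$. The guide curves have both properties listed in Section 3. Their directions obey the barred version of Eq. (6), so their flow also has bounded divergence.

Consider any family of curves from one observer, labelled by $s$, with tangents $u+n_s^ie_i$. The equal-time connecting vector $Z^ie_i$ commutes with the tangent, so Eq. (1) gives

$$
\dot Z^k=\partial_sn_s^k+A^k{}_iZ^i-C^k{}_{ji}\,n_s^jZ^i,\qquad Z(1)=0. \tag{14}
$$

This equation contains no curvature. We apply it to two families.

First take $n_s=\bar n+s(n-\bar n)$, with $0\le s\le1$, which deforms the guide curve into the true ray. Eq. (14) gives $|Z|\lesssim\sup_t|n-\bar n|$. By Result 1, the distance between the two curves on each slice obeys

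$$
\big\|\operatorname{dist}(\gamma,\tilde\gamma)\big\|\lesssim\varepsilon^{1/4}. \tag{15}
$$

Next take the family of guide curves obtained by varying $n_0$ along a unit vector $b$ on the sky. In the averaged model, the guide curves are null geodesics. Their connecting vector $\bar Z$ is therefore a Jacobi field, orthogonal to $\bar n$, with $|\bar Z|=|\bar{\mathcal D}b|$. Applying Eqs. (5), (7) and (12) to Eq. (14) gives

$$
\Big\|\sup_{t,b}|Z-\bar Z|\Big\|\lesssim\varepsilon^{1/4}. \tag{16}
$$

Now include a uniformly distributed $b$ in the ensemble, and set $n_\alpha=n_0\cos\alpha+b\sin\alpha$. For each fixed $\alpha$, this direction is also uniformly distributed.

For small $\alpha$, the arc traced by $\tilde\gamma(t;n_{\alpha'})$, with $0\le\alpha'\le\alpha$, has length $O(\alpha)$. It lies in a single chart, where the triad is constant up to $O(\alpha)$. The distance between its ends is therefore $|\int_0^\alpha Z\,d\alpha'|+O(\alpha^2)$. As $\bar Z$ is Lipschitz in $(n_0,b)$, Eqs. (15) and (16) give

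$$
\operatorname{dist}\big(\gamma(t;n_0),\gamma(t;n_\alpha)\big)=\alpha|\bar{\mathcal D}b|+\mathcal E,\qquad\|\mathcal E\|\lesssim\alpha^2+\varepsilon^{1/4}. \tag{17}
$$

Let us turn this into a statement about flux. At a regular time $t$, take a source of radius $r_s$ and uniform surface brightness, centred on $\gamma(t;n_0)$. We observe it through an aperture of angular radius $2Mr_s$, which is large enough to contain the image predicted by the averaged model.

Its true image $\mathcal I$ is the set of directions in the aperture whose rays are within $r_s$ of the source's centre at time $t$. This set may have many components. Bolometric surface brightness scales as $(1+z)^{-4}$, so the luminosity distance inferred from the total flux is

$$
\frac1{d_L^2}=\frac1{\pi r_s^2}\int_{\mathcal I}\frac{d\Omega}{(1+z)^4}. \tag{18}
$$

Put $\kappa=r_s+\varepsilon^{1/4}/r_s$, and suppose that $\kappa$ is small. Then $\|\mathcal E\|\lesssim r_s\kappa$ throughout the aperture. We compare $\mathcal I$ with the ellipse $\alpha|\bar{\mathcal D}b|\le r_s$, whose solid angle is $\pi r_s^2(1+O(r_s^2))/|\det\bar{\mathcal D}|$.

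For $0<\lambda<1$, the band $\big|\alpha|\bar{\mathcal D}b|-r_s\big|\le\lambda r_s$ has solid angle $O(\lambda r_s^2)$. Outside this band, the two sets can disagree only where $|\mathcal E|>\lambda r_s$. By Chebyshev's inequality, this has probability $O(\kappa^2/\lambda^2)$.

With $\lambda=\kappa^{2/3}$, the mean solid angle on which they disagree is therefore $O(r_s^2\kappa^{2/3})$. Replacing $z$ by $\bar z(t;n_0)$ in Eq. (18) introduces a further mean error $O(\varepsilon^{1/4}+r_s)$, by Result 1. We have thus obtained the following.

**Result 2.** *Under (H1) and (H2), at any regular time, the luminosity distance (18) satisfies*

$$
\mathbb E\left|\frac{\bar d_L^{\,2}}{d_L^2}-1\right|\lesssim\left(r_s+\frac{\varepsilon^{1/4}}{r_s}\right)^{2/3}, \tag{19}
$$

*where $\bar d_L=(1+\bar z)^2|\det\bar{\mathcal D}|^{1/2}$.*

The absolute value is inside the mean. The result therefore applies to typical individual sources, and is stronger than a statement about the sky-averaged flux of the kind given by Weinberg [14]. That finite beams suppress small-scale lensing is known in the weak-lensing approximation [15]. Eq. (19) does not use that approximation.

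### 4.3 Distances to point sources

We now add (H3). The first step is to compare the average of the curvature with the curvature of the average.

Let $\omega^a{}_b=\Gamma^a{}_{bc}\theta^c$ be the connection forms, with $\theta^0=dt$. Define $\varpi^a{}_b=(\Gamma-\bar\Gamma)^a{}_{bc}\theta^c$. By Eq. (5), this is a fluctuation plus a term of size $O(\sqrt\varepsilon)$. Cartan's second structure equation gives

$$
\tfrac12(R-\bar R)^a{}_{bcd}\,\theta^c\wedge\theta^d=d\varpi^a{}_b+\varpi^a{}_c\wedge\varpi^c{}_b+W^a{}_b, \tag{20}
$$

where $W$ is again a fluctuation plus $O(\sqrt\varepsilon)$. Both curvatures are bounded by (H3), so $d\varpi=O(1)$.

Wedge Eq. (20) with a test form $\beta$, equal to $\psi(x)$ times a coordinate two-form with time-dependent coefficients $\varphi(t)$. After an integration by parts, Eq. (3) shows that $d\varpi$ and $W$ contribute $O(\sqrt\varepsilon\,[\varphi])$.

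For the quadratic term, let $\varpi_L$ be the average of $\varpi$ over spatial coordinate translations, with a smooth kernel of width $L=\sqrt\varepsilon$. Its spatial gradient is $O(1/L)$. Integrating Cartan's formula $\mathcal L_y=d\,\iota_y+\iota_y\,d$ along each translation $y$ gives

$$
\varpi=\varpi_L+d\mathsf s+\mathsf t,\qquad|\mathsf s|\lesssim L\sup|\varpi|\lesssim L,\qquad|\mathsf t|\lesssim L\sup|d\varpi|\lesssim L .
$$

Insert this into the second factor of $\varpi\wedge\varpi\wedge\beta$. There are three contributions:

- The $\varpi_L$ term is $O\big((\varepsilon/L+\sqrt\varepsilon)[\varphi]\big)$, by Eq. (3).
- The $d\mathsf s$ term is $O(L[\varphi])$ after an integration by parts, because $d\varpi$ is bounded.
- The $\mathsf t$ term is $O(L[\varphi])$ directly.

On the left of Eq. (20), we can replace $R$ by $\langle R\rangle$ at a cost $O(\varepsilon[\varphi])$. The remaining spatial integral is an invertible, Lipschitz $6\times6$ matrix acting on $\varphi$, just like $K$ in Section 2.2. Choosing $\varphi$ as we did there gives

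$$
\sup_t\left|\int_t^1\big(\langle R_{abcd}\rangle-\bar R_{abcd}\big)\,dt'\right|\lesssim\sqrt\varepsilon. \tag{21}
$$

Now let $s_A^a$, with $A=1,2$, be a parallel-transported screen basis. The Sachs equations can be written

$$
\dot s_A^a=-\frac{\Gamma^a{}_{bc}s_A^bk^c}{E},\qquad
\dot{\mathcal D}=\frac{\mathcal P}{E},\qquad
\dot{\mathcal P}_{AB}=-\frac{R_{acbd}\,s_A^ak^cs_C^bk^d}{E}\,\mathcal D_{CB},
$$

with $\mathcal D(1)=0$ and $\mathcal P(1)=-\mathbb 1$.

Together with Eq. (6), this system has the form considered in Section 3.2, with the components of $A$, $C$ and $R$ as the $f_I$. Eqs. (5), (7) and (21) bound the right-hand side of Eq. (12). At regular times, $\det\bar{\mathcal D}$ is also bounded away from zero, so $|d_L-\bar d_L|\lesssim|\mathcal D-\bar{\mathcal D}|+|z-\bar z|$.

**Result 3.** *Under (H1)–(H3), point sources satisfy*

$$
\Big\|\sup_t|\mathcal D-\bar{\mathcal D}|\Big\|\lesssim\varepsilon^{1/4},\qquad\Big\|\sup_{t\ \mathrm{regular}}|d_L-\bar d_L|\Big\|\lesssim\varepsilon^{1/4}. \tag{22}
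$$

With Result 1, this places the curve $(z,d_L)$ along a typical line of sight close to the model's curve in the same direction. Both Ricci focusing and Weyl lensing are included.

Eq. (21) has a further consequence. The averaged Einstein tensor and the Einstein tensor of the averaged model have the same time integrals, up to $O(\sqrt\varepsilon)$. Under (H3), backreaction on the Bianchi model therefore vanishes with $\varepsilon$, in this integrated sense. This resembles the Newtonian result of Buchert & Ehlers [16], and is consistent with the small backreaction found in Ref. [2].

## 5 Application to example spacetimes

### 5.1 Plane-symmetric dust

The spacetimes of Refs. [1,2] have the form $ds^2=-dt^2+X^2dr^2+R^2(dy^2+dz^2)$. The scalars in Eq. (1) are $\dot X/X$, $\dot R/R$ and $\phi/2=R'/(XR)$. Suppose that these and the curvature components are bounded. Suppose also that they and $X$ are periodic in $r$, with proper period at most $\varepsilon$.

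Use the coordinate $x=\int X\,dr$, and rescale $y$ and $z$ by the value of $R$ at the centre of each chart. Then $v=\int\dot X\,dr$, and (H1) follows from the assumed bounds.

For each scalar $f$, take $\langle f\rangle$ to be its mean in $x$ over one period. This is within $O(\varepsilon)$ of its Buchert average over that period. Since $f-\langle f\rangle$ is the $x$-derivative of a function of size $O(\varepsilon)$, Eq. (2) follows on integrating by parts. The bounds on $\ddot X/X$ and $\ddot R/R$ also bound $d\langle A\rangle/dt$.

All three results therefore apply. In particular, they cover the oscillating model of Ref. [2],

$$
X=2t^{2/3}\cos^2qr+2\eta\,t^{-1/3}\sin^2qr,\qquad R=t^{2/3},\qquad\eta>0,
$$

with $\varepsilon=O(1/q)$, on any fixed time interval away from the singularity.

### 5.2 Post-Newtonian cosmologies

Consider next the metric $-(1-2\Phi)dt^2+a^2(1+2\Psi)d\mathbf x^2$ of parameterised post-Newtonian cosmology [1,17], with a fixed smooth scale factor. Suppose that the potentials, their first derivatives and their second time derivatives are $O(\varepsilon)$, and that their other second derivatives are bounded. This permits nonlinear density contrasts.

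Dividing the metric by $1-2\Phi$ preserves null geodesics, and changes redshifts and distances only by endpoint factors $1+O(\varepsilon)$. The resulting connection is within $O(\varepsilon)$ of its FLRW value. The resulting curvature differs from its FLRW value by spatial derivatives of $O(\varepsilon)$ quantities, plus $O(\varepsilon)$.

Thus (H1)–(H3) hold, and the Hubble diagram converges to that of the scale factor $a(t)$. This is true for any values of the post-Newtonian parameters for which these bounds hold.

### 5.3 A vacuum spacetime with large backreaction

Result 2 applies even when Eq. (21) fails. Take $1\le t\le2$, $U=te^x$ and $0<q<1$, and consider

$$
ds^2=-dt^2+t^2dx^2+U^{2q}\,|\Lambda\,d\mathbf y|^2,\qquad\mathbf y=(y,z),
$$

where

$$
\Lambda=\cosh\beta\;\mathbb 1+\sinh\beta\begin{pmatrix}\cos\upsilon&\sin\upsilon\\ \sin\upsilon&-\cos\upsilon\end{pmatrix},\qquad\upsilon=\frac{2\ln U}{\varepsilon}.
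$$

This is a plane wave of the Lukash type [18], in Rosen form. Its only Ricci component is

$$
R_{UU}=\frac2{U^2}\left[q(1-q)-\frac{\sinh^22\beta}{\varepsilon^2}\right].
$$

We obtain a vacuum solution by setting $\sinh2\beta=\varepsilon\sqrt{q(1-q)}$.

Use the triad dual to $t\,dx$ and $U^q\Lambda\,d\mathbf y$. Up to sign, the transverse blocks of $A$ and $C$ are both $(q+U\Lambda_{,U}\Lambda^{-1})/t$. The second term is bounded and, up to $O(\varepsilon)$, oscillates in $x$ with zero mean and period $\pi\varepsilon$. Hence (H1) and (H2) hold.

The averaged model is the Bianchi V metric obtained by setting $\Lambda=\mathbb 1$. It has $\bar R_{UU}=2q(1-q)/U^2$, so backreaction remains of order unity as $\varepsilon\to0$.

Extended sources are therefore focused as though the spacetime contained null dust, although the true Ricci focusing vanishes everywhere. Averaging the Ricci term in the Sachs equations and discarding the null shear would miss this entirely.

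We also have ${}^{(3)}R=-[6q^2+2q(1-q)]/t^2$, whereas ${}^{(3)}\bar R=-6q^2/t^2$. The model that predicts the observations thus takes its spatial curvature from $\langle\phi\rangle=2q/t$, and not from $\langle{}^{(3)}R\rangle$.

### 5.4 The limits of the results

We finish with two metrics of the form

$$
ds^2=-dt^2+dx^2+B^2(t,x)(dy^2+dz^2).
$$

Both satisfy (H1) and (H2), with $M$ independent of $\varepsilon$ and with Minkowski space as the averaged model. This follows from one integration by parts in $x$. The transverse momentum $P=(p_y^2+p_z^2)^{1/2}$, defined using coordinate components, is conserved.

**The exponent in Result 1 is optimal.** Let $\rho=\sqrt{x^2-t^2}$. Take $B=1+\varepsilon\sin(\rho/\varepsilon)$ for $x>0$ and $3\le\rho\le7$, cut off smoothly to $B=1$ outside $2\le\rho\le8$. Centre the observers on $x=5$, so that $4\le x_o\le6$.

The boost $x\partial_t+t\partial_x$ is a Killing vector in this region, so $\mathcal K=xE-tp_x$ is conserved. Let $\mu$ be the direction cosine along increasing $\rho$, measured by an observer following this boost. Then

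$$
\frac B\rho\sqrt{1-\mu^2}=\frac P{\mathcal K},\qquad E=\frac{\mathcal K\,(x+\mu t)}{\rho^2}. \tag{23}
$$

Suppose that $\sin(\rho_o/\varepsilon)\ge\frac12$ and $\mu_o^2\le\varepsilon/2$ at the observer. These conditions hold with probability at least a constant times $\sqrt\varepsilon$.

There is a trough of $B$ within $4\pi\varepsilon/3$ on either side of $\rho_o$. At each trough, $\ln(B/\rho)$ lies below its value at the observer by at least

$$
\left(\frac32-\frac{4\pi}{3\sqrt{15}}\right)\varepsilon+O(\varepsilon^2)>0.4\,\varepsilon .
$$

The first relation in Eq. (23) permits a fall of at most $\varepsilon/4+O(\varepsilon^2)$, so the ray is trapped between the troughs.

The second relation then gives $1+z=\sqrt{1-x_o^{-2}}+O(\sqrt\varepsilon)$ at $t=0$. Thus $|z|>0.01$ for small $\varepsilon$, while $\bar z=0$. It follows that $\|z-\bar z\|$ is at least a constant times $\varepsilon^{1/4}$. It also follows that convergence cannot hold uniformly over all rays.

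**Result 3 fails without (H3).** Take

$$
B=1+\varepsilon\,\zeta(\tau)\sin(x/\varepsilon),\qquad\tau=(t-\tfrac12)/\varepsilon,
$$

where $\zeta\ge0$ is a non-zero, even bump function supported in $[-1,1]$. Rays are straight except in the thin layer $|\tau|<1$, where

$$
\frac{d(x/\varepsilon)}{d\tau}=\frac{p_x}E,\qquad\frac{dp_x}{d\tau}=\frac{\varepsilon P^2\zeta\cos(x/\varepsilon)}{B^3E}.
$$

Let $\mu$ now be the observed direction cosine along $x$, with $|\mu|\le\frac12$. Set $x_L=x_o-\mu/2$ and $\hat\zeta(\mu)=\int\zeta\cos\mu\tau\,d\tau>0$. Integrating backwards through the layer, and on to $t=0$, gives

$$
x(0)=x_o-\mu+\tfrac12\varepsilon(1-\mu^2)^2\,\hat\zeta\cos(x_L/\varepsilon)+O(\varepsilon^2).
$$

The equations in the layer are smooth in $x/\varepsilon$ and $\varepsilon$, so the $\mu$-derivative of the remainder is $O(\varepsilon)$. The redshift is $O(\varepsilon)$, as is the change in the transverse position.

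Axial symmetry about the observer then gives $|\det\mathcal D|=|\partial x(0)/\partial\mu|+O(\varepsilon)$. Hence

$$
\frac{d_L^2}{\bar d_L^{\,2}}=\left|1-\tfrac14(1-\mu^2)^2\,\hat\zeta(\mu)\sin(x_L/\varepsilon)\right|+O(\varepsilon).
$$

A fixed fraction of point sources therefore retains a finite distance error as $\varepsilon\to0$. The distances to extended sources in this same spacetime converge, by Result 2.

## 6 Discussion

We have shown that a bounded connection with a homogeneity scale determines a Bianchi model, and that this model predicts the observed redshifts and the distances to extended sources. If the curvature satisfies (H3), it also predicts the distances to point sources. This establishes the conclusion of Refs. [1,2] without plane symmetry, for any Bianchi type, and in any metric theory of gravity.

The analysis also qualifies that conclusion in three ways. Agreement holds for most rays, but not for all. Point sources require a condition on the curvature. And when backreaction is large, the model must be built from the averaged connection, as averaged curvature scalars can select a different geometry.

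Our estimates have limitations. They are asymptotic, and their constants grow rapidly with $M$, so they do not yet give useful error bars for a survey. They apply to an ensemble of observers, and Eq. (18) counts only the flux within an aperture.

Assumption (H1) excludes shell crossings, surface layers, and metrics that vary by order unity over the homogeneity scale in every chart. The counterexamples of Section 5.4 are geometrical, and we do not claim that they can be sourced by realistic matter. Finally, we have proved optimality only for Eq. (13). The rates in Eqs. (19) and (22) may well be improvable.
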